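\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Intersection pairings from resolutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ross intersects cycles of complementary perversities on a singular variety by multiplying their proper transforms on a resolution and pushing the product down. He shows that this is well defined in three cases: when one cycle is a divisor, when the singular locus is a curve, and for 2-cycles on a fourfold. We give a shorter proof. A single dimension count removes the perversities from the problem, and in each case what remains is that a vertical divisor is trivial along a fiber. All three pairings are obtained with integer coefficients, and the fourfold need not be quasi-projective.
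\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cycles on a smooth variety can be multiplied up to rational equivalence \cite[Ch.~8]{Ful}, but on a singular variety they usually cannot. For topological cycles the remedy is the intersection homology of Goresky and MacPherson \cite{GM}. A perversity $\ol p$ bounds the dimensions in which a cycle may meet the strata, and two cycles can be intersected when their perversities add up to at most the top perversity $\ol t$. Friedlander and Ross \cite{FR} carried these incidence conditions over to algebraic cycles and defined perverse Chow groups. A different theory, modeled on the decomposition theorem, is due to Corti and Hanamura \cite{CH}.

It is natural to look for a product on a resolution $\pi:\wt X\to X$. Mumford \cite{Mum} did so for normal surfaces, correcting the proper transform of a curve by exceptional divisors; see \cite{BFFU,Sch} for higher dimensions. Ross \cite{Ross} asked when the perversity conditions make such corrections unnecessary. Let $d=\dim X$ and $\ol p+\ol q=\ol t$. His main result is that, for stratifications read off from $\pi$, the rule $(\alpha,\beta)\mapsto\pi_*(\wt\alpha\cdot\wt\beta)$ induces a pairing
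\begin{equation}\label{pairing}
A^w_{r,\ol p}(X)\otimes A^w_{s,\ol q}(X)\longrightarrow A_{r+s-d}(X)
\end{equation}
on perverse Chow groups in the following cases:
\begin{itemize}
\item one of $r,s$ equals $d-1$ (Theorem \ref{divisor} below);
\item the singular locus of $X$ has dimension one (Theorem \ref{curve});
\item $d=4$ and $r=s=2$ (Theorem \ref{fourfold}).
\end{itemize}
We reprove all three statements, for the same stratifications; Remark \ref{reading} says how we read two points in their definition. Ross uses rational coefficients in the first and third cases, and we do not. In the third case we also drop quasi-projectivity and his condition (BC-3).

The proper transform of a rational equivalence acquires exceptional components, called error terms, and one must show that they contribute nothing. In \cite{Ross} they are sorted by perversity, by stratum, and by the kind of center on which they arise. For the fourfold this takes three propositions, each with its own subcases. Here the perversities are used only once. Call a subvariety \emph{marked} if it has codimension $i$ and lies in the $i$-th closed stratum. Adding the two perversity inequalities shows that a marked subvariety contained in one factor meets the other in a set too small to carry the product, so it can be deleted from $X$. After this deletion no error term is a divisor, and the proper transform of a divisor is numerically trivial over $X$. On a fourfold, every error term is then a combination of pullbacks of divisors on the centers, and the theorem comes down to the fact that a fiber of a fibered surface has self-intersection zero.

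Section \ref{sec:cycles} contains the definitions, the deletion argument, and two lemmas on the centers. The three theorems are proved in \S\S\ref{sec:divisors}--\ref{sec:fourfold}. Section \ref{sec:monodromy} is a supplement, not used in those proofs. It treats the resolutions for which Ross's conditions cannot be met.

\medskip
\textbf{Conventions.}
All schemes are separated and of finite type over a field $k$. Varieties, curves and surfaces are integral, subvarieties are closed, and $\dim\emptyset=-\infty$. On a smooth variety the product of subvarieties $V,V'$ is taken in $A_*(V\cap V')$, and we use its formal properties freely \cite[Chs.~2, 6, 8]{Ful}. In \S\ref{sec:divisors} we also use two standard facts.
\begin{itemize}
\item \emph{Connectedness} \cite[\S4.3]{EGA}. A proper surjection from a variety to a normal variety has connected fibers if its generic fiber is geometrically connected.
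\item \emph{Negativity} (\cite[Lemma 3.39]{KM}; over any field, \cite[Lemma 2.16]{BMP}). For a projective birational morphism of normal varieties, an exceptional $\QQ$-Cartier $\QQ$-divisor of degree zero on all contracted curves is zero.
\end{itemize}

\medskip
\textbf{Attribution.}
The statements, the stratifications and the reduction to error terms are Ross's. So are the ideas of following an error term to the blowup that creates it, of comparing it with a pullback from the center, and of using the trivial normal bundle of a fiber in \S\ref{sec:curve}. A special case of the deletion argument appears at the end of his proof for divisors. The matrix in Lemma \ref{fiber} is a version of Mumford's \cite{Mum} (compare \cite{Sch}), and Step 1 of Proposition \ref{trivial} adapts the usual proof of Zariski's lemma on fibers. No result of \cite{Ross} is assumed.

\section{Cycles, stratifications, and error terms}\label{sec:cycles}

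Let $X$ be a variety of dimension $d$. A \emph{stratification} is a chain of closed subsets $X\supset X^1\supseteq\dots\supseteq X^d$ with $\codim X^i\ge i$. A subvariety of codimension $i\geq 1$ is \emph{marked} if it lies in $X^i$. It is then a component of $X^i$, so there are only finitely many marked subvarieties.

A \emph{perversity} is a sequence $\ol p=(p_1,\dots,p_d)$ with $p_1=0$ and $p_{i+1}-p_i\in\{0,1\}$. Throughout, $\ol p+\ol q=\ol t$, that is, $p_i+q_i=i-1$. An $r$-cycle $\alpha$ has perversity $\ol p$ if
\[
\dim(|\alpha|\cap X^i)\le r-i+p_i\qquad\text{for all }i.
\]
The group $A^w_{r,\ol p}(X)$ consists of these cycles modulo the relations $[\cW_0]-[\cW_\infty]$. Here $\cW\subset X\times\PP^1$ is the closure of the graph of a dominant rational map to $\PP^1$ from an $(r+1)$-dimensional subvariety, and the two fibers $\cW_0,\cW_\infty$ must have perversity $\ol p$.

A \emph{resolution} is a proper birational morphism $\pi:\wt X\to X$ from a smooth variety. It will always be an isomorphism over $X\setminus X^1$. Since $p_1=0$, a cycle $\alpha$ of perversity $\ol p$ then has a proper transform $\wt\alpha$.

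\medskip
\textbf{Strong resolutions.}
A resolution is \emph{strong} if it is given as a tower
\[
\wt X=X_N\to\dots\to X_1\to X_0=X,
\]
where $X_{n+1}$ is the blowup of a smooth subvariety $C_n\subset X_n$ along which $X_n$ is normally flat. Such resolutions exist in characteristic zero \cite{Hir}. Write $f_n:\wt X\to X_n$ for the projection, $W_n\subset X$ for the image of $C_n$, and $c_n=d-\dim C_n$. By normal flatness the exceptional divisor of $X_{n+1}\to X_n$ is flat over $C_n$, so all its fibers have dimension $c_n-1$.

\begin{definition}[{\cite[Defn.~2.3]{Ross}}]\label{conditions}
Each of the following conditions on a stratification is imposed for every $n$. Put $w=\codim W_n$ and $g=\dim C_n-\dim W_n$, and let $E_1,\dots,E_\ell$ be the prime divisors of $\wt X$ that $f_n$ maps onto $C_n$.
\begin{description}
\item[(BC-1)] $W_n$ is marked, and for $e\ge1$ the points over which $C_n\to W_n$ has fiber dimension at least $g+e$ lie in $X^{w+e+1}$.
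\item[(BC-2)] If $g\ge1$, the fibers of $C_n\to W_n$ outside $X^{w+1}$ are integral of dimension $g$.
\item[(AC)] A general geometric fiber of $\bigcup E_j\to C_n$ has $\ell$ irreducible components. If $R_n\subsetneq C_n$ is the closure of the set of points whose fiber has more than $\ell$ components, then each component of $R_n$ maps onto $W_n$ or onto a marked subvariety.
\end{description}
\end{definition}

\begin{remark}\label{reading}
The first sentence of (AC) is phrased in \cite{Ross} as an assertion. We take it as part of the condition, because it can fail, and Theorem \ref{divisor} can fail with it (\S\ref{sec:monodromy}). The second sentence is phrased there for $R_n$ as a whole, and the proofs there treat $R_n$ as irreducible. We apply it to each component. Only components of codimension one will matter. For these, (BC-1) makes the two readings agree unless another component of $R_n$ dominates $W_n$; in that case we claim the results only for the reading above.
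\end{remark}

\medskip
\textbf{Error terms.}
Let $\pi$ be any resolution. A subvariety $V\subset\wt X$ is \emph{contracted} if $\dim\pi(V)<\dim V$.

\begin{definition}
A \emph{test pair} $(V,B)$ of type $(r,s)$ consists of a contracted $r$-dimensional subvariety $V\subset\wt X$, with image $Z=\pi(V)\subseteq X^1$, and an $s$-dimensional subvariety $B\not\subseteq X^1$ of $X$, such that
\begin{equation}\label{count}
\dim(Z\cap X^i)+\dim(B\cap X^i)\le r+s-i-1\qquad\text{for all }i,
\end{equation}
and such that neither $Z$ nor $B$ contains a marked subvariety. Its \emph{product} is the class $\pi_*(V\cdot\wt B)\in A_{r+s-d}(Z\cap B)$.
\end{definition}

\begin{proposition}\label{reduction}
Suppose that, over every nonempty open subset of $X$, all test pairs of types $(r,s)$ and $(s,r)$ have product zero. Then the pairing \eqref{pairing} is well defined.
\end{proposition}

\begin{proof}
By symmetry and bilinearity, it suffices to show that $\pi_*(\wt\alpha\cdot\wt B)=0$ when $\alpha=[\cW_0]-[\cW_\infty]$ is a relation and $B$ is a subvariety of perversity $\ol q$. If $\cW$ lies over $X^1$, both fibers are empty because $p_1=0$. Otherwise the proper transform of $\cW$ in $\wt X\times\PP^1$ makes $\wt\alpha$ rationally equivalent to a combination of $r$-dimensional subvarieties $V$ lying over $(\cW_0\cup\cW_\infty)\cap X^1$. These are the error terms. Fix one, with image $Z$. It is contracted because $p_1=0$, and adding the two perversity conditions gives \eqref{count}.

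Put $m=r+s-d$. Suppose $Z$ or $B$ contains a marked subvariety $T$, of codimension $i$. Then one term on the left of \eqref{count} equals $d-i$, so the other is less than $m$. Hence $\dim(T\cap Z\cap B)<m$, and deleting $T$ from $X$ does not change the group $A_m(Z\cap B)$. After deleting the finitely many such $T$, either $Z\cap B$ is empty or $(V,B)$ is a test pair. In both cases $\pi_*(V\cdot\wt B)=0$.
\end{proof}

The hypotheses of our theorems pass to open subsets, so we need only consider test pairs on $X$ itself. We never assume that $X$ is normal. For non-normal $X$, Ross resolves the normalization and pushes its strata forward. That variant follows from the normal case, since a finite morphism creates no error terms.

\medskip
\textbf{Fibers over a center.}
Now let $\pi$ be strong. The \emph{level} of a contracted subvariety $V\subset\wt X$ is the largest $n$ with $\dim f_n(V)<\dim V$.

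\begin{lemma}\label{level}
If $V$ has level $n$, then $f_n(V)\subseteq C_n$, $c_n\ge2$, and
\[
\codim(f_n(V),C_n)<\codim(V,\wt X).
\]
In particular a prime divisor of level $n$ maps onto $C_n$, and under \textup{(BC-1)} every contracted prime divisor has marked image.
\end{lemma}

\begin{proof}
The blowup of $C_n$ contracts $f_{n+1}(V)$, which therefore lies in the exceptional divisor. Thus $1\le\dim V-\dim f_n(V)\le c_n-1$.
\end{proof}

\begin{lemma}\label{fiber}
Assume \textup{(BC-1)} and \textup{(AC)}, and let $c=c_n\ge2$. Let $\Gamma\subset C_n$ be a prime divisor whose image in $X$ is not marked, and let $\gamma$ be its generic point. Then every irreducible component of a fiber $(E_i)_\gamma$ is a rational combination of the cycles $[(E_1)_\gamma],\dots,[(E_\ell)_\gamma]$.
\end{lemma}

\begin{proof}
The $E_j$ are flat over the discrete valuation ring $\cO_{C_n,\gamma}$, with fibers of pure dimension $c-1$. Since $\Gamma$ is not a component of $R_n$, we have $\gamma\notin R_n$, so the $\ell$ fibers have at most $\ell$ components in all. It is therefore enough to show that their cycles are linearly independent.

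As $f_n$ is a composition of blowups, there is an effective divisor $G$ on $\wt X$, containing each $E_i$ with multiplicity $e_i>0$, such that $H=-G$ is $f_n$-ample. Put $M_{ij}=(E_i\cdot H^{c-2}\cdot(E_j)_\gamma)$. By flatness this number can be computed on the generic fiber $(E_j)_\eta$, on which every prime divisor other than $E_j$ cuts an effective divisor. Hence $M_{ij}\ge0$ for $i\ne j$, and
\[
\sum_ie_iM_{ij}\le(G\cdot H^{c-2}\cdot(E_j)_\eta)=-(H^{c-1}\cdot(E_j)_\eta)<0.
\]
The matrix $(e_iM_{ij})$ is strictly diagonally dominant, so it is invertible.
\end{proof}

\section{Pairing with a divisor}\label{sec:divisors}

\begin{theorem}[{cf.\ \cite[Thm.~3.1]{Ross}}]\label{divisor}
Let $\pi$ be a strong resolution of $X$, and let the stratification satisfy \textup{(BC-1)} and \textup{(AC)}. For every $r\ge1$, the rule $(D,\alpha)\mapsto\pi_*(\wt D\cdot\wt\alpha)$ induces a pairing
\[
A^w_{d-1,\ol p}(X)\otimes A^w_{r,\ol q}(X)\longrightarrow A_{r-1}(X).
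\]
\end{theorem}

The theorem follows from a numerical statement.

\begin{proposition}\label{trivial}
Under these hypotheses, let $D\subset X$ be a prime divisor containing no marked subvariety. Then $\wt D$ has degree zero on every curve contracted by $\pi$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{divisor}]
We apply Proposition \ref{reduction}. By Lemma \ref{level} there are no test pairs of type $(d-1,r)$. For a test pair $(V,D)$ of type $(r,d-1)$, the group $A_{r-1}(Z\cap D)$ vanishes unless $\dim Z=r-1$ and $Z\subseteq D$. In that case the product is $[Z]$ times the degree of $\wt D$ on the generic fiber of $V\to Z$. By generic flatness this is also its degree on a general closed fiber, which is zero by Proposition \ref{trivial}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trivial}]
Let $Y_n$ be the normalization of $X_n$. Call a curve in $Y_n$ \emph{vertical} if it maps to a point of $X$, and let $K_n$ be the $\QQ$-vector space with the vertical curves as basis. The push-forwards $K_{n+1}\to K_n$ are surjective, and $K_0=0$. So it suffices to show that the linear form $\varphi(U)=\deg(\wt D\cdot U)$ on $K_N$ descends to every $K_n$. Suppose it descends to $K_{n+1}$. If $c_n=1$ the blowup is finite and $Y_{n+1}=Y_n$, so assume $c=c_n\ge2$.

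\smallskip
\emph{Step 1: on each component over $C_n$, the divisor is a pullback.}
Let $P$ be a component of the preimage of $C_n$ in $Y_{n+1}$. It is a divisor, and its proper transform $E\subset\wt X$ has level $n$, so $E$ is one of the $E_j$. Let $E'$ be the normalization of $E$. The fibers of $h:E'\to C_n$ are connected, because the generic fiber is geometrically irreducible by (AC). As $W_n\not\subseteq D$, the divisor $\wt D$ misses the generic fibers of all the $E_j$. In particular it pulls back to an effective Cartier divisor $\Delta$ on $E'$. We claim that $\Delta=h^*\Theta_P$ for a $\QQ$-divisor $\Theta_P$ on $C_n$.

Let $\Gamma\subseteq h(|\Delta|)$ be a prime divisor of $C_n$, with generic point $\gamma$. Its image lies in $D$, so it is not marked. Let $H$ be $f_n$-ample. By flatness $(\wt D\cdot H^{c-2}\cdot(E_j)_\gamma)=0$ for all $j$. Lemma \ref{fiber} and the projection formula then give
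\begin{equation}\label{degzero}
((\Delta-a\,h^*\Gamma)\cdot H^{c-2}\cdot Q)=0
\end{equation}
for every component $Q$ of $E'_\gamma$ and every $a\in\QQ$. Take the largest $a=a_\Gamma$ for which $\Delta-a\,h^*\Gamma$ is effective over $\cO_{C_n,\gamma}$. There its support is a union of components of $E'_\gamma$ that omits at least one. If this union were nonempty, connectedness would give a component $Q$ that meets it without lying in it, and the number \eqref{degzero} would be positive. So $\Delta=a_\Gamma h^*\Gamma$ over $\cO_{C_n,\gamma}$.

Put $\Theta_P=\sum a_\Gamma\Gamma$. Each component of $\Delta-h^*\Theta_P$ lies over a subset of codimension at least two in $C_n$. The fibers of $P\to C_n$ have dimension $c-1$, so these components are exceptional for the birational morphism from $E'$ to the normalization of $P$. Since $\varphi$ descends to $K_{n+1}$, the divisor $\Delta-h^*\Theta_P$ has degree zero on the curves contracted by this morphism. By negativity it is zero, as claimed. Lifting curves to $E'$, we obtain
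\begin{equation}\label{pullback}
\varphi(U)=\deg(\Theta_P\cdot u_*U)\quad\text{for every vertical curve }U\subseteq P,
\end{equation}
where $u:Y_{n+1}\to X_n$ is the projection.

\smallskip
\emph{Step 2: descent.}
A curve contracted by $Y_{n+1}\to Y_n$ lies in some $P$, so $\varphi$ vanishes on it by \eqref{pullback}. It remains to see that, for a vertical curve $T\subset Y_n$, the ratio $\varphi(U)/\deg(U/T)$ is the same for all curves $U\subset Y_{n+1}$ dominating $T$. These curves correspond to the closed points of the fiber $F$ over the generic point of $T$, and $F$ is connected because $Y_n$ is normal. Either $F$ is a single point, or it is covered by the finitely many closed sets $F\cap P$. By \eqref{pullback} the ratio is constant on the closed points of each $F\cap P$, hence on those of $F$.
\end{proof}

\section{Varieties singular along a curve}\label{sec:curve}

In this section $\pi$ need not be strong. An \emph{exceptional component} is an irreducible component of $\pi^{-1}(X_{\mathrm{sing}})$; its dimension will play no role.

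\medskip
\textbf{The strata.}
Suppose that $d\ge2$, that $\dim X_{\mathrm{sing}}\le1$, and that each exceptional component is smooth over $k$ and generically smooth over its image. Following \cite[\S4]{Ross}, put $X^1=\dots=X^{d-1}=X_{\mathrm{sing}}$. Let $X^d$ consist of the singular points of $X_{\mathrm{sing}}$, the points that are images of exceptional components, and the points over which some exceptional component $E$ fails to be smooth over $\pi(E)$.

\begin{theorem}[{cf.\ \cite[Thm.~4.2]{Ross}}]\label{curve}
For such a resolution and stratification, the pairing \eqref{pairing} is well defined for all $r$ and $s$.
\end{theorem}

\begin{proof}
Let $(V,B)$ be a test pair. The curves in $X_{\mathrm{sing}}$ and the points of $X^d$ are marked. Hence $B\cap X_{\mathrm{sing}}$ is finite and $Z$ is a point outside $X^d$. Choose an exceptional component $E\supseteq V$. After shrinking $X$ around $Z$, the image $W=\pi(E)$ is a smooth curve and $E\to W$ is smooth. We have $V\cdot\wt B=V\cdot_E(E\cdot\wt B)$, and $E\cdot\wt B$ is a combination of subvarieties $V'\subseteq E\cap\wt B$, each lying over a point of $W$.

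To compute $V\cdot_EV'$, factor the diagonal into the regular embeddings
\[
E\hookrightarrow E\times_WE\hookrightarrow E\times E.
\]
The second is a Cartier divisor pulled back from $W\times W$. Each component of $V\times V'$ lies over a point of $W\times W$. So it either misses this divisor, or lies in it and the normal bundle restricts trivially to it. The Gysin map of the divisor therefore kills $[V\times V']$, and $V\cdot_EV'=0$ by functoriality \cite[Thm.~6.5]{Ful}. Now apply Proposition \ref{reduction}.
\end{proof}

\section{Surfaces on a fourfold}\label{sec:fourfold}

\begin{theorem}[{cf.\ \cite[Thm.~5.1]{Ross}}]\label{fourfold}
Let $\pi$ be a strong resolution of a fourfold $X$, and let the stratification satisfy \textup{(BC-1)}, \textup{(BC-2)} and \textup{(AC)}. Then the rule $(\alpha,\beta)\mapsto\pi_*(\wt\alpha\cdot\wt\beta)$ induces a pairing
\[
A^w_{2,\ol p}(X)\otimes A^w_{2,\ol q}(X)\longrightarrow A_0(X).
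\]
\end{theorem}

\begin{proof}
Let $(V,B)$ be a test pair of type $(2,2)$, with $V$ of level $n$. By Proposition \ref{reduction} we must show that its product is zero, and by descending induction we may assume this for higher levels. Lemma \ref{level} says that $\dim C_n\le2$ and that $\Gamma=f_n(V)$ has codimension at most one in $C_n$. Neither $Z$ nor $B$ contains $W_n$ or a point of $X^4$, since these are marked.

\smallskip
\emph{Step 1: $B\cap W_n$ is finite.}
This is clear if $\dim W_n\le1$. If $W_n$ is a surface, then $\Gamma$ is a curve, and by (BC-1) it could be contracted only to a point of $X^4$. So $Z$ is a curve in $X^2$, and \eqref{count} with $i=2$ shows that $B\cap X^2$ is finite.

In particular $Z\cap B$ is finite. Thus $A_0(Z\cap B)$ is torsion free, and we may use rational coefficients.

\smallskip
\emph{Step 2: $V$ may be replaced by a pullback of $\Gamma$.}
Choose a component $E$ of the divisor $f_n^{-1}(C_n)$ containing $V$. It is contracted, so $\pi(E)$ is marked and differs from $Z$. Hence $\Gamma\subsetneq f_n(E)\subseteq C_n$. It follows that $\Gamma$ is a divisor in $C_n$ and that $E$ is one of the $E_j$. Write $h_j:E_j\to C_n$ for the projections. Taking closures in Lemma \ref{fiber} gives
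\[
[V]=\sum_ja_j[h_j^*\Gamma]+\xi,\qquad a_j\in\QQ,
\]
where $\xi$ is a combination of surfaces that map to proper closed subsets of $\Gamma$. These surfaces lie over $Z$, so they form test pairs with $B$. Their level is at least $n$, and by Lemma \ref{level} it is not $n$. By induction they contribute nothing.

\smallskip
\emph{Step 3: the pullbacks contribute nothing.}
By the projection formula,
\[
f_{n*}([h_j^*\Gamma]\cdot\wt B)=\Gamma\cdot h_{j*}(E_j\cdot\wt B).
\]
By Step 1, the cycle $h_{j*}(E_j\cdot\wt B)$ is a combination of curves $\Lambda\subseteq C_n$, each contracted to a point $x\in B$. It suffices to show that $\deg(\Gamma\cdot\Lambda)=0$ for such a curve. Since $x\notin X^4$, condition (BC-1) forces $C_n$ to be a surface and $W_n$ a curve. By (BC-2), $\Lambda$ is the whole fiber over $x$. The curve $\Gamma$ also lies in a fiber, because $Z\ne W_n$. So either $\Gamma\cap\Lambda=\emptyset$ or $\Gamma=\Lambda$. In the second case a nonzero element of the maximal ideal of $\cO_{W_n,x}$ cuts out a positive multiple of $\Gamma$ near $\Lambda$, and the degree is again zero.
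\end{proof}

\section{Monodromy and condition (AC)}\label{sec:monodromy}

The first sentence of (AC) restricts the resolution, and not only the stratification. We show that it cannot simply be omitted. We then show that in characteristic zero a finer stratification makes both (AC) and (BC-2) unnecessary, so that the pairings exist for every strong resolution.

\medskip
\textbf{An example.}
As in \cite[\S6]{Ross}, we use a degenerating family of quadric cones. Over $\mathbb C$, let
\[
X=\{t_0\,xy+t_1\,z(x+y+z)=0\}\subset\PP^3\times\PP^1 .
\]
Blowing up the line of vertices $L=\{x=y=z=0\}$ resolves $X$, and the exceptional divisor is a smooth conic bundle over $L$. Next blow up a smooth irreducible multisection of this bundle, of degree at least two. Two divisors now dominate $L$, but a general fiber of their union has at least three components. So $R_0=L$ and $R_1=\emptyset$, and the remaining requirements allow $X^1=X^2=L$ and $X^3=\emptyset$.

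The plane $D=\{t_1=x=0\}$ then has perversity $\ol0$. In the plane $\{t_1=y=0\}$, a general line $\alpha$ through the vertex and a general line $\alpha'$ have the same class in $A^w_{1,\ol t}(X)$. However, $\wt D$ misses $\wt\alpha$ and meets $\wt{\alpha'}$ in one point, so the two products have different degrees.

\medskip
\textbf{A finer stratification.}
Assume from now on that $k$ has characteristic zero.

\begin{lemma}\label{generic}
For a proper morphism $h:Y\to X$ there is a finite set $S(h)$ of subvarieties of $X$ with the following property. If a closed set $T\subseteq X$ contains no member of $S(h)$, then a line bundle on $Y$ that is trivial off $h^{-1}(T)$ has degree zero on all curves contracted by $h$.
\end{lemma}

\begin{proof}
We use induction on $\dim h(Y)$. Passing to resolutions of the components, we may assume that $Y$ is a smooth variety. Choose a dense smooth open subset $U$ of $W=h(Y)$ over which $h$ is smooth. Let $S(h)$ consist of $W$ and the subvarieties given by induction for $h^{-1}(W\setminus U)\to X$. Only curves over $U$ remain to be considered. In the Stein factorization $h^{-1}(U)\to U'\to U$, the second map is \'etale and the first is smooth with geometrically integral fibers. Since $W\not\subseteq T$, the line bundle is given by a divisor that does not dominate $U'$. Such a divisor is pulled back from $U'$.
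\end{proof}

\begin{proposition}
For every strong resolution in characteristic zero, there is a stratification for which the conclusions of Theorem \ref{divisor} and, if $d=4$, Theorem \ref{fourfold} hold.
\end{proposition}

\begin{proof}
Choose a resolution $E'$ of each contracted prime divisor $E\subset\wt X$. Start from the stratification prescribed by (BC-1), and enlarge it so that all members of $S(\pi)$ and of the sets $S(E'\to X)$, other than $X$, are marked. Lemma \ref{generic} with $T=D$ gives the conclusion of Proposition \ref{trivial}, and the pairing with divisors follows as before.

Let $d=4$, and let $(V,B)$ be a test pair of type $(2,2)$, with $V$ of level $n$. Step 1 of \S\ref{sec:fourfold} used only (BC-1), so $B\cap W_n$ is finite. Choose a component $E\supset V$ of $f_n^{-1}(C_n)$ and a surface $V'\subset E'$ mapping onto $V$. The refined pullback of $\wt B$ to $E'$ is a combination of curves lying over points of $B\cap W_n$. By Lemma \ref{generic} with $T=Z$, the bundle $\cO_{E'}(V')$ has degree zero on each of them. By the projection formula, a positive multiple of $\pi_*(V\cdot\wt B)$ vanishes in the torsion free group $A_0(Z\cap B)$.
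\end{proof}

\section{A remaining question}

Proposition \ref{reduction} holds for all $r$ and $s$, but each of our vanishing arguments rests on a divisor. We do not know whether a sufficiently fine stratification makes \eqref{pairing} well defined in all dimensions. The first case not treated here is $(d,r,s)=(5,2,3)$.

\end{document}
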